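\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,url}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\demi}{{\textstyle\frac{1}{2}}}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\Imag}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Universality for the integral of the zeta function on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

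\begin{abstract}
  We show that the curves $x\mapsto\int_\tau^{\tau+x}\zeta(\frac12+it)\,dt$
  converge in law for the uniform topology, and that every continuous
  curve starting at $0$ is approximated by a positive proportion of
  them. More generally, the theorems of Bagchi and Voronin hold for the
  primitive of $\zeta(s)$ in the strip $\frac12\leq\Reel(s)<1$, critical
  line included. The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Inside the strip $\demi<\Reel(s)<1$, the vertical translates
$\zeta(s+i\tau)$ of the Riemann zeta function are well understood.
Voronin~\cite{voronin} discovered that they approximate arbitrary
non-vanishing holomorphic functions. Bagchi~\cite{bagchi} showed that
they converge in law to a random Euler product, and that these
functions, together with $0$, form the support of the limit.

What remains of these theorems on the critical line? The direct
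analogues are false:
\begin{itemize}
\item Bagchi conjectured that $t\mapsto\zeta(\demi+i\tau+it)$ has a
  limiting distribution in the space of continuous functions, and
  Laurin\v cikas disproved this (see~\cite[Ch.~7]{laurincikas}
  and~\cite[\S9.2]{andersson}).
\item Garunk\v stis and Steuding~\cite{gs} showed that the values of
  $(\zeta,\zeta')$ on the critical line are not dense in $\Cc^2$.
  Andersson~\cite{andersson} showed that no non-zero continuous function
  on a segment of that line is an $L^1$ limit of translates with
  $\tau\to+\infty$. He then raised the question of universality for
  functions related to $\zeta(\demi+it)$.
\end{itemize}
We prove that both theorems become true, in the uniform norm, after one
integration.

\begin{theorem}[Universality on the critical line]\label{th-main}
  Let $H>0$ and let $\varphi\colon[0,H]\to\Cc$ be continuous with
  $\varphi(0)=0$. For every $\eps>0$, we have
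$$
\liminf_{T\to+\infty}\frac1T\operatorname{meas}\Bigl\{\tau\in[T,2T]\,\Bigm|\,
\max_{0\leq x\leq H}\Bigl|\int_\tau^{\tau+x}\zeta(\demi+it)\,dt-\varphi(x)\Bigr|<\eps\Bigr\}>0.
$$
More generally, let $C$ be a compact convex subset of the strip
$\demi\leq\Reel(s)<1$, and let $s_0\in C$. Let $\varphi\colon C\to\Cc$
be continuous, with $\varphi(s_0)=0$, and holomorphic with nowhere
vanishing derivative in the (possibly empty) interior of $C$. Then
$$
\liminf_{T\to+\infty}\frac1T\operatorname{meas}\Bigl\{\tau\in[T,2T]\,\Bigm|\,
\max_{s\in C}\Bigl|\int_{s_0}^s\zeta(w+i\tau)\,dw-\varphi(s)\Bigr|<\eps\Bigr\}>0.
$$
\end{theorem}

By Cauchy's formula, the second statement contains Voronin's Theorem.
The corresponding limit theorem is Theorem~\ref{th-limit} below.

The closest earlier result is due to Saksman and Webb~\cite{sw}. They
proved that $\zeta(\demi+i\tau+it)$ converges in law as a random
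distribution, locally in the Sobolev spaces $W^{-\alpha,2}$ with
$\alpha>\demi$. For the primitive, this gives convergence in
$W^{\beta,2}$ with $\beta<\demi$, and these spaces contain unbounded
functions. The primitive of the limiting random Euler product was
recently studied by Duplantier, Gayrard and Saksman~\cite{dgs}, who
computed its integral means spectrum. To our knowledge, its continuity
up to the critical line, the convergence in the uniform norm, and the
description of the support are all new.

The uniform norm is a borderline case. The typical maximum of
$|\zeta(\demi+it)|$ on a unit interval at height $T$ has order
$(\log T)(\log\log T)^{-3/4}$, by the work of Harper~\cite{harper-fhk}
and of Arguin, Bourgade and Radziwi\l\l~\cite{abr}. The corresponding
size at distance $e^{-k}$ from the line is $e^kk^{-3/4}$, so bounding
each scale by its maximum leads to the divergent series
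$\sum k^{-3/4}$. One has to show that no single point is close to the
maximum at too many scales. Questions of this kind have been treated on
trees by Madaule, Rhodes and Vargas~\cite{mrv} and by A\"id\'ekon, Hu and
Shi~\cite{ahs}.

We use two known techniques. The description of Euler products by random
walks, through a change of measure, comes from Arguin, Belius and
Harper~\cite{abh} and Harper~\cite{harper-low}. The use of polynomial
approximation to pass from independent phases to $\zeta(s)$ is in the
spirit of~\cite{harper-fhk} and~\cite{abr}.

Section~\ref{sec-steps} reduces Theorem~\ref{th-main} to three
statements, which are proved in Sections~\ref{sec-horizontal},
\ref{sec-limit} and~\ref{sec-support}. Section~\ref{sec-remarks}
contains some closing remarks.

\subsection*{Notation.}

We write $\PP_T$ and $\EE_T$ for probability and expectation when $\tau$
is uniformly distributed in $[T,2T]$. We write $\PP$ and $\EE$ for the
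Haar probability measure and its integral on the torus $\Omega$ of
sequences $(X_p)_p$ of complex numbers of modulus one, indexed by the
primes. We extend $X_p$ to a completely multiplicative function $X_n$,
and put
$$
D_x(s)=\sum_{n\leq x}X_nn^{-s},\qquad
Z_x(s)=\prod_{p\leq x}(1-X_pp^{-s})^{-1},\qquad
Z(s)=\lim_{x\to+\infty}Z_x(s).
$$
It is classical that the limit exists almost surely, locally uniformly
for $\Reel(s)>\demi$, that it has no zeros there, and that $\EE(Z(s))=1$
and $\EE(|Z(s)|^2)=\zeta(2\Reel(s))$. Constants implied by $\ll$,
$\asymp$ and $O(\cdot)$ may depend on the rectangle $R$ fixed below.

\section{Equidistribution and universality up to the critical line}
\label{sec-steps}

Fix $H\geq1$ and $\tfrac34<\sigma_1<1$, and let
$$
R=\{s\,\mid\,\demi\leq\Reel(s)\leq\sigma_1,\ |\Imag(s)|\leq H\}.
$$
Let $\Ac$ be the space of continuous functions on $R$ which are
holomorphic in the interior and vanish at $3/4$. With the uniform norm,
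it is a separable Banach space.

\medskip
\textbf{Step 1.} (Horizontal integrals) For $f$ holomorphic in
$\demi<\Reel(s)<1$, let
$$
\Vc_\delta(f)=\sup_{|t|\leq H}\int_0^\delta|f(\demi+u+it)|\,du.
$$
Most of the work goes into the following estimate.

\begin{theorem}\label{th-horizontal}
  Uniformly for $0<\delta\leq e^{-2}$ and $\lambda\geq1$, we have
$$
\limsup_{T\to+\infty}\
\PP_T\Bigl(\Vc_\delta(\zeta(\cdot+i\tau))>\lambda(\log1/\delta)^{-1/12}\Bigr)
\ll\lambda^{-4/3}.
$$
\end{theorem}

\medskip
\textbf{Step 2.} (Convergence in law) Define
$$
F_T(s)=\int_{3/4}^s\zeta(w+i\tau)\,dw,\qquad F(s)=\int_{3/4}^sZ(w)\,dw.
$$
Thus $F_T$ is a random variable on $[T,2T]$ with values in $\Ac$, while
$F(s)$ is at first defined only for $\Reel(s)>\demi$.

\begin{theorem}[Bagchi's Theorem up to the critical line]\label{th-limit}
  Almost surely, $F$ extends to an element of $\Ac$, and we have
  $\EE(\|F\|_\infty)<+\infty$. As $T\to+\infty$, the random variables
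  $F_T$ converge in law to $F$ in $\Ac$.
\end{theorem}

\medskip
\textbf{Step 3.} (The support)

\begin{theorem}\label{th-support}
  The support of the law of $F$ in $\Ac$ consists of $0$ and of the
  functions whose derivative has no zero in the interior of $R$.
\end{theorem}

\medskip
\textbf{Step 4.} (Conclusion) We need a simple approximation lemma.

\begin{lemma}\label{lm-approx}
  Let $C$, $s_0$ and $\varphi$ be as in the second part of
  Theorem~\ref{th-main}. Then $\varphi$ is a uniform limit on $C$ of
  functions $\int_{s_0}^se^{f(w)}dw$, where $f$ is a polynomial.
\end{lemma}

\begin{proof}
  Suppose that $C$ has an interior point $a$. For $0<r<1$, the function
  $\varphi(a+r(s-a))$ is holomorphic with non-vanishing derivative on a
  convex neighborhood of $C$, and it tends uniformly to $\varphi$ as
  $r\to1$. We apply Runge's Theorem to a logarithm of its derivative.

  Otherwise $C$ is a segment, and we approximate $\varphi$ by a
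  polynomial $g$. The set $g'(C)$ has empty interior, so after adding a
  small linear term we may assume that $g'$ has no zero on $C$. Then
  $g'$ has a continuous logarithm on $C$, which we approximate by a
  polynomial.
\end{proof}

To prove Theorem~\ref{th-main}, choose $R$ containing $C$. By the lemma
and Theorem~\ref{th-support}, the open set
$$
U=\{G\in\Ac\,\mid\,\max_{s\in C}|G(s)-G(s_0)-\varphi(s)|<\eps\}
$$
meets the support of $F$. Theorem~\ref{th-limit} and the portmanteau
theorem~\cite[Th.~2.1]{billingsley} give
$$
\liminf_{T\to+\infty}\PP_T(F_T\in U)\geq\PP(F\in U)>0.
$$
This is the second statement. The first follows by taking
$C=[\demi,\demi+iH]$, $s_0=\demi$ and the function
$\demi+ix\mapsto i\varphi(x)$.

\section{Proof of Theorem~\ref{th-horizontal}}
\label{sec-horizontal}

We first work on $\Omega$. Let $I_1$ be the set of primes with
$\log p\leq e$, and for $j\geq2$ let $I_j$ be the set of those with
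$e^{j-1}<\log p\leq e^j$. By Mertens' formula,
$\sum_{p\in I_j}p^{-1}=1+O(e^{-j})$. We define
$$
Y_j=\sum_{p\in I_j}\frac{\Reel(X_p)}{\sqrt p},\qquad
S_k=\sum_{j\leq k}Y_j,\qquad W_k=S_k-k,\qquad
M_k=\max_{0\leq j\leq k}W_j,
$$
with $W_0=0$, so that $M_k\geq0$. We also put
$$
Y'_j=\sum_{p\in I_j}\frac{(\log p)\Imag(X_p)}{\sqrt p},\qquad
Q_k=1+\sum_{j\leq k}e^{-j-k}(Y'_j)^2,\qquad
\nu_k=\sum_{j=0}^ke^{(W_j-M_k)/8}.
$$

Let $\PP^{(k)}$ be the probability measure on $\Omega$ with density
proportional to $e^{2S_k}$, and let $\EE^{(k)}$ be its expectation. Since
$$
\EE(e^{2S_k})=\prod_{\log p\leq e^k}\bigl(1+p^{-1}+O(p^{-2})\bigr)\asymp e^k,
$$
we have, for any measurable $G\geq0$,
\begin{equation}\label{eq-tilt}
  e^k\EE(G)\asymp\EE^{(k)}(Ge^{-2W_k}).
\end{equation}
Under $\PP^{(k)}$ the $X_p$ are still independent, and those with
$\log p>e^k$ are still uniform. For $\log p\leq e^k$, the law of $X_p$
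is invariant under conjugation, and expanding its density gives
\begin{equation}\label{eq-means}
  \EE^{(k)}(X_p)=p^{-1/2}+O(p^{-3/2}),\qquad \EE^{(k)}(X_p^2)=O(p^{-1}).
\end{equation}

We say that a non-negative random variable $V$, depending on $k\geq1$
and possibly on other parameters, is \emph{tame} if
$\EE^{(k)}(V^r)\ll_{r,\eps}k^\eps$ for all $r\geq1$ and $\eps>0$,
uniformly in the other parameters. Sums and products of two tame
variables are tame.

\begin{lemma}[Random walk estimates]\label{lm-walk}
  \emph{(1)} If $V$ is tame, then
$$
\EE^{(k)}(e^{W_k-3M_k/2}\,V)\ll k^{-7/5},\qquad
\EE^{(k)}(e^{-M_k}V)\ll k^{-2/5}.
$$
\par
\emph{(2)} The variable $\nu_k$ is tame.
\par
\emph{(3)} Each moment of $Q_k$ is bounded independently of $k$, both
for $\PP$ and for $\PP^{(k)}$.
\par
\emph{(4)} Let $|z|\leq2e^{-k}$. The variable $|Z_x(\demi+z)|e^{-S_k}$
is tame if $\log x\geq e^k$ and $\Reel(z)\geq e^{-k-2}$, and also if
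$\log x=e^k$ and $\Reel(z)\geq-e^{-k}/10$.
\end{lemma}

\begin{proof}
  We use Hoeffding's inequality in the following form. If $\xi_p$ are
  independent real variables with $|\xi_p|\leq c_p$ and
  $\sum c_p^2\ll1$, and if their sum has bounded mean, then the sum has
  uniformly subgaussian tails.

  (1) By~(\ref{eq-means}), for $j\leq k$ the variable $Y_j-1$ has mean
  $O(e^{-j})$ and variance $\demi+O(e^{-j})$ under $\PP^{(k)}$. It is
  uniformly subgaussian. The $L^1$ Berry--Esseen theorem
  (see~\cite[Ch.~4]{cgs}) states that a sum of independent centered
  variables $\xi_p$ with total variance $v$ is at $L^1$-Wasserstein
  distance $O(v^{-1}\sum\EE|\xi_p|^3)$ from the centered normal law of
  variance $v$. Here $\sum_{p\in I_j}p^{-3/2}\ll e^{-j}$. We can
  therefore couple $Y_j$, independently for each $j$, with a centered
  normal variable $g_j$ of variance $\demi$, so that
  $d_j=|Y_j-1-g_j|$ has mean $O(e^{-j})$. For fixed $r>0$, the
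  Cauchy--Schwarz inequality gives
$$
\EE^{(k)}(e^{rd_j})\leq1+r\,\EE^{(k)}(d_j)^{1/2}\,\EE^{(k)}(d_je^{2rd_j})^{1/2}
=1+O_r(e^{-j/2}).
$$
Hence $e^d$ is tame, where $d=d_1+\cdots+d_k$.

Enlarging the probability space, we write $g_1+\cdots+g_j=\beta_j$, where
$(\beta_t)$ is a Brownian motion with variance $t/2$. Let $d'$ be the
largest of the oscillations of $\beta$ on the intervals $[j-1,j]$ for
$j\leq k$. Then $e^{d'}$ is tame, since for $0<\eps<1$ we have
$\EE^{(k)}(e^{rd'})\leq\EE^{(k)}(e^{rd'/\eps})^\eps\ll_{r,\eps}k^\eps$.
If $M^*$ is the maximum of $\beta$ on $[0,k]$, then
$$
|W_j-\beta_j|\leq d\quad(j\leq k),\qquad |M_k-M^*|\leq d+d'.
$$
So it suffices to prove the two bounds with $(\beta_k,M^*)$ in place of
$(W_k,M_k)$.

By the reflection principle, $M^*$ has density $O(k^{-1/2})$, and the
pair $(M^*,M^*-\beta_k)$ has density $O((a+b)k^{-3/2})$ at
$(a,b)\in[0,+\infty[^2$. Therefore
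$$
\EE^{(k)}(e^{\beta_k-3M^*/2})\ll k^{-3/2},\qquad
\EE^{(k)}(e^{-M^*})\ll k^{-1/2}.
$$
Both variables lie in $[0,1]$. For $0\leq U\leq1$, H\"older's inequality
gives $\EE^{(k)}(UV)\leq\EE^{(k)}(U)^{1-1/r}\EE^{(k)}(V^r)^{1/r}$, and we
conclude by taking $r$ large.

(2) Let $m=\max(\beta_0,\ldots,\beta_k)$ and
$\nu=\sum_{j=0}^ke^{(\beta_j-m)/8}$. Then $\nu_k\leq e^{d/4}\nu$, so we
need only show that $\nu$ is tame. Let $h=\lceil8\log k\rceil+1$. For an
integer $a\geq0$, let $n_a$ be the number of integers $0\leq j\leq k$
with $\beta_j>a-h$. If $a-1<m\leq a$, then $\nu\leq n_a+2$.

Each time the walk $(\beta_j)$ is above $a-h$, it is above $a$ exactly
$h^2$ steps later with conditional probability at least some absolute
$c>0$. Apply the strong Markov property at the first visit above $a-h$,
then at the first such visit at least $h^2$ steps later, and so on. This
gives
$$
\PP^{(k)}\bigl(m\leq a\text{ and }n_a>(h^2+1)h^2\bigr)\leq(1-c)^{h^2}.
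$$
We sum over $0\leq a\leq k$, and note that $\PP^{(k)}(m>k)\ll e^{-k}$.
It follows that $\nu\ll h^4$ outside an event of probability
$O_A(k^{-A})$ for every $A$. Since $\nu\leq k+1$ always, $\nu$ is tame.

(3) For both measures, $e^{-j}Y'_j$ is centered and uniformly
subgaussian. Apply Minkowski's inequality to
$Q_k=1+\sum_{j\leq k}e^{j-k}(e^{-j}Y'_j)^2$.

(4) In both cases $|p^{-z}|\leq e^{1/10}$ for $p\leq x$, so
$$
\log|Z_x(\demi+z)|-S_k=\sum_{p\leq x}\Reel\bigl(c_pX_p+\demi p^{-1-2z}X_p^2\bigr)+O(1).
$$
Here $c_p=p^{-1/2}(p^{-z}-1)\ll e^{-k}p^{-1/2}\log p$ if $\log p\leq e^k$,
and $c_p=p^{-1/2-z}$ otherwise. Mertens' estimates give
$\sum|c_p|^2\ll1$. By~(\ref{eq-means}), the mean of the sum is
$$
\ll\sum_{\log p\leq e^k}\Bigl(\frac{\log p}{e^kp}+\frac1{p^2}\Bigr)\ll1.
$$
Hence all moments of $|Z_x(\demi+z)|e^{-S_k}$ are bounded.
\end{proof}

We now pass from $\Omega$ to the real line. From here on, $T$ is large and
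$$
L=\log T,\quad \ell=\log\log T,\quad K=\lfloor\ell-11\log\ell\rfloor,\quad
y=\exp(e^K),\quad N=T^{1-1/\ell}.
$$
In particular $\ell^{11}\leq Le^{-K}\leq e\,\ell^{11}$. For a function
$G$ on $\Omega$, we write $G[t]$ for its value at the point
$(p^{-i(\tau+t)})_p$. The derivative of $Y_j[t]$ with respect to $t$ is
then $Y'_j[t]$.

A \emph{polynomial of length $x$} is a linear combination of the
functions $X_a\overline{X_b}$ with $a,b\leq x$. If $Q$ is a polynomial of
length $T$ and $Q\geq0$ on $\Omega$, then
\begin{equation}\label{eq-mean}
  \EE_T(Q[t])\ll\EE(Q)
\end{equation}
uniformly for $t\in\Rr$. To see this, take an integrable function
$w\geq0$ with $w\geq1$ on $[1,2]$ and $\int w(x)e^{-i\xi x}dx=0$ for
$|\xi|\geq1$, and integrate $Q[t]$ against $w(\tau/T)$. The terms with
$a\neq b$ vanish because $|\log(a/b)|\geq1/T$.

We will also use the following bound. If $a_n$ is supported on integers
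with no prime factor $>T$, and $|a_n|\leq n^{-1/2}$, then for each
integer $r\geq1$, expanding the power gives
\begin{equation}\label{eq-moments}
  \EE\Bigl(\Bigl|\sum_na_nX_n\Bigr|^{2r}\Bigr)\leq\EE(|Z_T(\demi)|^{2r})\ll_rL^{r^2}.
\end{equation}

\begin{lemma}[Comparison]\label{lm-transfer}
  Let $\Psi\colon\Rr^K\to\,]0,L^5]$ be such that $\log\Psi$ is
  $5$-Lipschitz for the norm $\|x\|_1=\sum|x_j|$. Let $Q\geq0$ be a
  polynomial of length $N$ with $\EE(Q^2)\leq L^{40}$. Write
  $Y=(Y_1,\ldots,Y_K)$. Then, uniformly for $t\in\Rr$, we have
$$
\EE_T\bigl((\Psi(Y)Q)[t]\bigr)\ll\EE(\Psi(Y)Q)+L^{-10}.
$$
\end{lemma}

\begin{proof}
  Let $r=\lceil\ell^2\rceil$. Let $\xi_1,\ldots,\xi_K$ be independent
  variables with density proportional to $(x^{-1}\sin x)^{2r}$. This
  function has integral $\gg r^{-1/2}$, so $|\xi_j|>3$ has probability
  $O(e^{-r})$. The vector $\xi=(\xi_j/(3K))_j$ therefore satisfies
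  $\|\xi\|_1\leq1$ outside an event of probability $O(Ke^{-r})$. If
  $\widetilde\Psi(x)$ is the mean of $\Psi(x+\xi)$, it follows that
\begin{equation}\label{eq-smooth}
  \Psi\ll\widetilde\Psi\ll\Psi+L^5Ke^{-r}.
\end{equation}

The Fourier transform of the density of $\xi$ is supported in
$[-6rK,6rK]^K$. Hence, for fixed $x$, the function
$v\mapsto\widetilde\Psi(vx)$ is entire of exponential type at most
$6rK\|x\|_1$, and it is bounded by $L^5$ on $\Rr$. By Bernstein's
inequality, its $m$-th derivative is bounded by $L^5(6rK\|x\|_1)^m$.
Take $m=2\lceil\ell^9\rceil$, and let $\Pi$ be the Taylor polynomial of
$\widetilde\Psi$ at $0$ of degree $m-1$. Then for all $x\in\Rr^K$ we have
$$
|\widetilde\Psi(x)-\Pi(x)|\leq\Delta(x),\qquad\text{where }
\Delta(x)=L^5\frac{(6rK^2)^m}{m!}\sum_{j\leq K}x_j^m.
$$
The function $(\Pi+\Delta)(Y)\,Q$ is a non-negative polynomial of length
$y^mN\leq T$. By~(\ref{eq-mean}),
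$$
\EE_T\bigl((\widetilde\Psi(Y)Q)[t]\bigr)\ll\EE((\Pi+\Delta)(Y)Q)
\leq\EE(\widetilde\Psi(Y)Q)+2L^{20}\EE(\Delta(Y)^2)^{1/2}.
$$
The $Y_j$ are uniformly subgaussian, so $\EE(Y_j^{2m})\leq(c_1m)^m$, and
$$
\EE(\Delta(Y)^2)^{1/2}\leq L^5K\Bigl(\frac{c_2rK^2}{\sqrt m}\Bigr)^m\leq e^{-\ell^9}
$$
for large $T$, where $c_1$ and $c_2$ are absolute constants. The lemma
now follows from~(\ref{eq-smooth}).
\end{proof}

Let $I=[-H-1,H+1]$. We first treat the points at distance at least
$e^{-K}$ from the critical line, where $\zeta$ can be replaced by
$D=D_{T^{1/4}}$. For $1\leq k\leq K$, let
$$
A_k=\int_{e^{-k-1}}^{e^{-k}}|D(\demi+u)|\,du.
$$

\begin{proposition}\label{pr-low}
  There is a random variable $\Lambda\geq1$ on $[T,2T]$, with
  $\EE_T(\Lambda)\ll1$, such that whenever $\Lambda<L$, we have
$$
e^{3M_K[t]/2}\leq\Lambda,\qquad
\sum_{k_0\leq k\leq K}A_k[t]\leq\Lambda^{3/4}k_0^{-1/12}
$$
for all $t\in I$ and all $k_0\geq1$.
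\end{proposition}

\begin{proof}
  Put $b_j=e^{W_j/8}+e^{-j}$ and $B_k=b_0+\cdots+b_k$. We use the weights
$$
\Theta_k=\min(L,e^{3W_k-3M_k/2}),\qquad
\Phi_k=e^{-3M_k}B_k^8\,b_k^{-4}.
$$
The factor $B_k$ measures how often the walk $(W_j)$ has been high up to
time $k$. Since $B_k\leq e^{M_k/8}(\nu_k+2)$, we have
\begin{equation}\label{eq-weights}
  \Theta_ke^{-2W_k}\leq e^{W_k-3M_k/2},\qquad
  \Phi_ke^{2W_k}\leq e^{W_k-3M_k/2}(\nu_k+2)^8,
\end{equation}
and also $\Phi_k\leq(k+3)^8e^{4k}\leq L^5$.

Both weights are functions of $Y_1,\ldots,Y_k$, and their logarithms are
$5$-Lipschitz for $\|\cdot\|_1$. So Lemma~\ref{lm-transfer} applies to
them. Moreover, if $\Psi$ is either weight, then for almost all $t$ we have
\begin{equation}\label{eq-derivative}
  \Bigl|\frac{d}{dt}\Psi[t]\Bigr|\leq5\Psi[t]\sum_{j\leq k}|Y'_j[t]|\ll e^k(\Psi Q_k)[t],
\end{equation}
because $|Y'_j|\leq e^j+e^{-j}(Y'_j)^2$. We bound suprema by means of the
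inequality
\begin{equation}\label{eq-sobolev}
  \sup_Ig\leq\int_I(g+|g'|),
\end{equation}
valid for Lipschitz functions $g\geq0$.

We apply in turn~(\ref{eq-sobolev}), (\ref{eq-derivative}),
Lemma~\ref{lm-transfer} with $Q=Q_k$, (\ref{eq-tilt}),
(\ref{eq-weights}) and Lemma~\ref{lm-walk}. This gives
\begin{equation}\label{eq-theta}
  \EE_T\Bigl(\sup_{t\in I}\Theta_k[t]\Bigr)\ll e^k\EE(\Theta_kQ_k)+L^{-9}
  \ll\EE^{(k)}(e^{W_k-3M_k/2}Q_k)+L^{-9}\ll k^{-7/5}.
\end{equation}

Next let $e^{-k-1}\leq u\leq e^{-k}$ and $f=D^2$. The derivative of
$|f(\demi+u)|^2[t]$ is at most $e^k|f|^2+e^{-k}|f'|^2$ in absolute value.
By Cauchy's formula, $e^{-2k}|f'(\demi+u)|^2$ is bounded by a constant
times the mean of $|f|^2$ on the circle of radius $e^{-k-2}$ around
$\demi+u$. Hence~(\ref{eq-derivative}) and~(\ref{eq-sobolev}) give
\begin{equation}\label{eq-sup}
  \EE_T\Bigl(\sup_{t\in I}\bigl(\Phi_k|D(\demi+u)|^4\bigr)[t]\Bigr)
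  \ll e^k\sup_{t,z}\EE_T\Bigl(\bigl(\Phi_kQ_k|D(\demi+z)|^4\bigr)[t]\Bigr),
\end{equation}
where $z$ is restricted by $|z|\leq2e^{-k}$ and $\Reel(z)\geq e^{-k-2}$.

The polynomial $Q=Q_k|D(\demi+z)|^4$ has length $y^2T^{1/2}\leq N$, and
$\EE(Q^2)\ll L^{32}$ by~(\ref{eq-moments}) and Lemma~\ref{lm-walk}~(3).
By Lemma~\ref{lm-transfer}, we may replace $\EE_T$ by $\EE$ on the right
of~(\ref{eq-sup}), with an error $O(L^{-9})$. We may then replace $D$ by
$Z_T$. Indeed, the coefficients of $(Z_T-D)(\demi+z)$ are at most
$T^{-\Reel(z)/4}n^{-1/2}$ in modulus, so~(\ref{eq-moments}) gives
$$
\EE\bigl(\Phi_kQ_k|(Z_T-D)(\demi+z)|^4\bigr)\ll L^{13}T^{-\Reel(z)}
\leq L^{13}\exp(-e^{-2}\ell^{11})\ll L^{-10}.
$$
Finally, write $|Z_T(\demi+z)|=e^{W_k+k}V$, where $V$ is tame by
Lemma~\ref{lm-walk}~(4). By~(\ref{eq-tilt}), (\ref{eq-weights}) and
Lemma~\ref{lm-walk},
$$
e^k\EE(\Phi_kQ_k|Z_T(\demi+z)|^4)
\ll e^{4k}\,\EE^{(k)}\bigl(e^{W_k-3M_k/2}(\nu_k+2)^8Q_kV^4\bigr)\ll e^{4k}k^{-7/5}.
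$$
So the left-hand side of~(\ref{eq-sup}) is $O(e^{4k}k^{-7/5})$. By
H\"older's inequality,
$A_k^4\leq e^{-3k}\int_{e^{-k-1}}^{e^{-k}}|D(\demi+u)|^4du$, and therefore
\begin{equation}\label{eq-phi}
  \EE_T\Bigl(\sup_{t\in I}(\Phi_kA_k^4)[t]\Bigr)\ll k^{-7/5}.
\end{equation}

We now define
$$
\Lambda=1+\sum_{1\leq k\leq K}k^{1/3}\sup_{t\in I}(\Theta_k+\Phi_kA_k^4)[t].
$$
By~(\ref{eq-theta}) and~(\ref{eq-phi}), we have $\EE_T(\Lambda)\ll1$.
Assume that $\Lambda<L$, fix $t\in I$, and omit $[t]$ from the notation.
Either $M_K=0$, or $M_K=M_k=W_k$ for some $1\leq k\leq K$, and in the
second case $\min(L,e^{3M_K/2})=\Theta_k\leq\Lambda$. This proves the
first bound. The inequality $\Phi_kA_k^4\leq\Lambda k^{-1/3}$ then gives
$$
A_k\leq\Lambda^{3/4}k^{-1/12}\frac{b_k}{B_k^2}
\leq\Lambda^{3/4}k^{-1/12}\Bigl(\frac1{B_{k-1}}-\frac1{B_k}\Bigr).
$$
Since $B_0=2$, the second bound follows by summing over $k\geq k_0$.
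\end{proof}

To return to the zeta function, we recall that
$$
\zeta(s)=\sum_{n\leq T}n^{-s}+O(T^{-\Reel(s)})
$$
for $\tfrac14\leq\Reel(s)\leq1$ and $T/2\leq\Imag(s)\leq3T$
(see~\cite[Th.~4.11]{titchmarsh}). With~(\ref{eq-mean}), this gives
\begin{equation}\label{eq-zeta}
  \EE_T\bigl(|\zeta(\demi+u+i\tau+it)-D_x(\demi+u)[t]|^2\bigr)
  \ll\sum_{x<n\leq T}n^{-1-2u}+T^{-1}
\end{equation}
for $x\leq T$, $t\in I$ and $-1/L\leq u\leq\demi$.

Only $O(\log\ell)$ scales lie between $1/L$ and $e^{-K}$, and for these a
second moment is enough.

\begin{proposition}\label{pr-top}
  For $t\in I$ and $-1/(2L)\leq u\leq2e^{-K}$, we have
$$
\EE_T\bigl(e^{-M_K[t]}\,|\zeta(\demi+u+i\tau+it)|^2\bigr)\ll\frac{\ell^{-2/5}}{u+1/L}.
$$
\end{proposition}

\begin{proof}
  Let $s=\demi+u$. We have
\begin{equation}\label{eq-tail}
  \sum_{N<n\leq T}n^{-1-2u}\ll\frac L\ell e^{-uL}\ll\frac{\ell^{-1}}{u+1/L}.
\end{equation}
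Since $e^{-M_K}\leq1$, the bound~(\ref{eq-zeta}) allows us to replace
$\zeta$ by $D_N$. By~(\ref{eq-moments}) and Lemma~\ref{lm-transfer}, it
then suffices to bound $\EE(e^{-M_K}|D_N(s)|^2)$.

Let $P(s)=\sum X_mm^{-s}$, where $m\leq N$ runs over the integers with no
prime factor $\leq y$. The difference $Z_y(s)P(s)-D_N(s)$ is the sum of
$X_nn^{-s}$ over the integers $n=dm>N$, with $m$ as above and $d$ free of
prime factors $>y$. The terms with $n\leq T$ contribute at
most~(\ref{eq-tail}) to its mean square. The others have
$d>T^{1/\ell}$. By Rankin's trick with exponent $e^{-K}$, they contribute
$$
\ll L\,T^{-e^{-K}/\ell}\prod_{p\leq y}\bigl(1-p^{-1-2u+e^{-K}}\bigr)^{-1}
\ll L^2\exp(-\ell^{10}).
$$
So we may replace $D_N$ by $Z_yP$.

The function $P$ is independent of $(Z_y,M_K)$. By~(\ref{eq-tilt}) and
Lemma~\ref{lm-walk}~(1) and~(4),
$$
\EE(e^{-M_K}|Z_y(s)|^2)\ll e^K\,\EE^{(K)}\bigl(e^{-M_K}|Z_y(s)|^2e^{-2S_K}\bigr)
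\ll e^K\ell^{-2/5}.
$$
Mertens' estimates give $\sum_{p\leq y}p^{-1-2u}=K+O(1)$ and
$\sum_{p\leq T}p^{-1-2u}\leq-\log(u+1/L)+O(1)$. Hence
$$
\EE(|P(s)|^2)\leq\prod_{y<p\leq T}(1-p^{-1-2u})^{-1}\ll\frac{e^{-K}}{u+1/L}.
$$
The result follows by multiplying the last two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-horizontal}]
  We write $o(1)$ for random variables that tend to $0$ in probability
  as $T\to+\infty$. Let $\Lambda$ be as in Proposition~\ref{pr-low}.
  Since $\PP_T(\Lambda\geq L)\to0$, we may assume that $\Lambda<L$. Let
$$
J=\int_{-1/(2L)}^{2e^{-K}}\int_Ie^{-M_K[t]}\,|\zeta(\demi+u+i\tau+it)|^2\,dt\,du.
$$
By Proposition~\ref{pr-top}, $\EE_T(J)\ll\ell^{-2/5}\log\ell$. For
$0\leq u\leq e^{-K}$ and $|t|\leq H$, the disc with center $u+it$ and
radius $\demi(u+1/L)$ lies in the domain of integration. On this domain
we have $e^{M_K}\leq\Lambda$. The sub-mean value inequality gives
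$|\zeta(\demi+u+i\tau+it)|\ll(\Lambda J)^{1/2}(u+1/L)^{-1}$, and hence
$$
\sup_{|t|\leq H}\int_0^{e^{-K}}|\zeta(\demi+u+i\tau+it)|\,du\ll(\Lambda J)^{1/2}\log\ell=o(1).
$$

For $\demi e^{-K}\leq u\leq\demi$ and $x=T^{1/4}$, the right-hand side
of~(\ref{eq-zeta}) is $O(L\exp(-\ell^{11}/4))$. The sub-mean value
inequality on discs of radius $\demi e^{-K}$ then shows that
$$
\sup_{e^{-K}\leq u\leq e^{-2}}\ \sup_{|t|\leq H}
|\zeta(\demi+u+i\tau+it)-D(\demi+u)[t]|=o(1).
$$
We combine these two estimates with Proposition~\ref{pr-low} for
$k_0=\lfloor\log1/\delta\rfloor$, and obtain
$$
\Vc_\delta(\zeta(\cdot+i\tau))\leq\Lambda^{3/4}k_0^{-1/12}+o(1).
$$
The theorem follows from Markov's inequality applied to $\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{th-limit}}
\label{sec-limit}

We use Bagchi's limit theorem in the open strip (see~\cite{bagchi}
or~\cite[Ch.~5]{laurincikas}). It states that $\zeta(\cdot+i\tau)$
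converges in law to $Z$ in the space of holomorphic functions on
$\demi<\Reel(s)<1$, with the topology of locally uniform convergence.

For $0<\delta'<\delta\leq e^{-2}$, the functional
$$
f\mapsto\sup_{|t|\leq H}\int_{\delta'}^\delta|f(\demi+u+it)|\,du
$$
is continuous on this space, and it increases to $\Vc_\delta(f)$ as
$\delta'\to0$. The portmanteau theorem and Theorem~\ref{th-horizontal}
therefore give
\begin{equation}\label{eq-model}
  \PP\bigl(\Vc_\delta(Z)>\lambda(\log1/\delta)^{-1/12}\bigr)\ll\lambda^{-4/3}
\end{equation}
for $\lambda\geq1$. In particular
$\EE(\Vc_\delta(Z))\ll(\log1/\delta)^{-1/12}$. Since $\Vc_\delta(Z)$ is
monotone in $\delta$, it tends to $0$ almost surely as $\delta\to0$.

Define $\pi_\delta\colon R\to R$ by
$\pi_\delta(\sigma+it)=\max(\sigma,\demi+\delta)+it$. For
$\delta'<\delta$, we have
$$
\|F\circ\pi_{\delta'}-F\circ\pi_\delta\|_\infty\leq\Vc_\delta(Z).
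$$
So the continuous functions $F\circ\pi_\delta$ almost surely converge
uniformly on $R$. Their limit is the required extension of $F$, and
$\|F-F\circ\pi_\delta\|_\infty\leq\Vc_\delta(Z)$. For fixed $\delta$, the
maximum of $|Z|$ on $\pi_\delta(R)$ is square-integrable, by the sub-mean
value inequality. It follows that $\EE(\|F\|_\infty)<+\infty$.

To prove the convergence in law, we test against Lipschitz functions, as
in Kowalski~\cite[\S3]{kowalski}. Let $g$ be a $1$-Lipschitz function on
the space of continuous functions on $R$, with $|g|\leq1$. Then
\begin{multline*}
  |\EE_T(g(F_T))-\EE(g(F))|\leq
  \EE_T\bigl(\min(2,\Vc_\delta(\zeta(\cdot+i\tau)))\bigr)+\EE(\Vc_\delta(Z))\\
  +|\EE_T(g(F_T\circ\pi_\delta))-\EE(g(F\circ\pi_\delta))|.
\end{multline*}
For fixed $\delta$, the last term tends to $0$ as $T\to+\infty$, by
Bagchi's limit theorem. By Theorem~\ref{th-horizontal}
and~(\ref{eq-model}), the upper limit of the other two terms tends to $0$
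with $\delta$. Thus $F_T$ converges in law to $F$ among continuous
functions on $R$, and therefore also in the closed subspace $\Ac$.\qed

\section{Proof of Theorem~\ref{th-support}}
\label{sec-support}

The usual computation of the support relies on the convergence of
$\sum p^{-2\Reel(s)}$, which fails on $R$. We show instead that the
support is invariant under a large group of operators, by changing $X_p$
on a sparse set of primes.

Let $\Sc\subset\Ac$ be the support of the law of $F$. For $h$ holomorphic
near $R$ and $G\in\Ac$, define
$$
(\mathsf{M}_hG)(s)=h(s)G(s)-\int_{3/4}^sh'(w)G(w)\,dw.
$$
This is the element of $\Ac$ with derivative $hG'$. It is bilinear in
$(h,G)$, and
\begin{equation}\label{eq-operator}
  \|\mathsf{M}_hG\|_\infty\ll(\|h\|_\infty+\|h'\|_\infty)\|G\|_\infty.
\end{equation}

Fix $\eta>0$ with $\sigma_1+2\eta<1$, and let $R'$ be the rectangle
$$
\demi-\eta/4\leq\Reel(s)\leq\sigma_1+\eta/4,\qquad |\Imag(s)|\leq H+1.
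$$
It contains $R$ in its interior, and $R'+\eta$ lies in the open strip
$\demi<\Reel(s)<1$.

\begin{lemma}\label{lm-sparse}
  Let $f$ be holomorphic for $\Reel(s)>0$. There exist finite sets of
  primes $\Pc_n$ and complex numbers $z_{n,p}$ of modulus one such that,
  as $n\to+\infty$,
$$
\sum_{p\in\Pc_n}z_{n,p}\,p^{-s}\to f\ \text{ in }L^2(R'),\qquad
\sum_{p\in\Pc_n}p^{-1+\eta/2}\to0.
$$
\end{lemma}

\begin{proof}
  Bagchi's denseness lemma (see~\cite[Ch.~5]{bagchi}
  or~\cite[Ch.~6]{laurincikas}) states that the locally uniformly
  convergent series $-\sum_p\log(1-z_pp^{-s})$ with $|z_p|=1$ are dense
  among the holomorphic functions on $\demi<\Reel(s)<1$. We apply it to
  the function $nf(s-\eta)$ on $R'+\eta$, and truncate the series. The
  higher prime powers contribute $O(1)$ on this set. After dividing by
  $n$, we obtain $x_n$ and $z_{n,p}$ such that
$$
\sum_{p\leq x_n}\frac{p^{-\eta}}n\,z_{n,p}\,p^{-s}=f(s)+O(1/n)\qquad(s\in R').
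$$
Form a random set $\Pc$ by selecting each prime $p\leq x_n$ independently
with probability $p^{-\eta}/n$. For $s\in R'$, the left-hand side above
is the mean of $\sum_{p\in\Pc}z_{n,p}p^{-s}$. The variance of this sum is
at most $n^{-1}\sum_pp^{-1-\eta/2}\ll1/n$, and the mean of
$\sum_{p\in\Pc}p^{-1+\eta/2}$ has the same bound. Hence some realization
$\Pc_n$ satisfies
$$
\Bigl\|\sum_{p\in\Pc_n}z_{n,p}p^{-s}-f\Bigr\|^2_{L^2(R')}
+\sum_{p\in\Pc_n}p^{-1+\eta/2}\ll\frac1n,
$$
which proves the lemma.
\end{proof}

\begin{proposition}\label{pr-invariance}
  If $h$ is holomorphic and has no zero for $\Reel(s)>0$, then
  $\mathsf{M}_h(\Sc)\subset\Sc$.
\end{proposition}

\begin{proof}
  Apply Lemma~\ref{lm-sparse} to $f=\log h$, and let
$$
h_n(s)=\prod_{p\in\Pc_n}\frac{1-X_pp^{-s}}{1-z_{n,p}p^{-s}}.
$$
On $R'$ we have
$$
\log h_n(s)=\sum_{p\in\Pc_n}z_{n,p}p^{-s}-\sum_{p\in\Pc_n}X_pp^{-s}
+O\Bigl(\sum_{p\in\Pc_n}p^{-1+\eta/2}\Bigr),
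$$
and the second sum has mean square at most
$\sum_{p\in\Pc_n}p^{-1+\eta/2}$. So $\log h_n\to f$ in $L^2(R')$, in
probability. The functions are holomorphic, so $h_n\to h$ and
$h_n'\to h'$ uniformly on $R$, in probability. By~(\ref{eq-operator}),
$\mathsf{M}_{h_n}F\to\mathsf{M}_hF$ in probability.

The function $\mathsf{M}_{h_n}F$ is obtained from $F$ by replacing $X_p$
with $z_{n,p}$ for $p\in\Pc_n$. By Fubini's Theorem, for almost all
$(X_p)_{p\notin\Pc_n}$ we have $F\in\Sc$ for almost all
$(X_p)_{p\in\Pc_n}$. By~(\ref{eq-operator}), $F$ depends continuously on
these finitely many coordinates. Since $\Sc$ is closed, $F\in\Sc$ then
holds for all their values. Thus $\mathsf{M}_{h_n}F\in\Sc$ almost surely,
and so $\mathsf{M}_hF\in\Sc$ almost surely. The closed set
$\mathsf{M}_h^{-1}(\Sc)$ has full measure, and therefore contains $\Sc$.
\end{proof}

\begin{proposition}\label{pr-identity}
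  The function $G_0(s)=s-3/4$ belongs to $\Sc$.
\end{proposition}

\begin{proof}
  For $x\geq2$, let $G_x=\mathsf{M}_{1/Z_x}F$. By
  Proposition~\ref{pr-invariance}, $G_x\in\Sc$ almost surely. Its
  derivative is $\prod_{p>x}(1-X_pp^{-s})^{-1}$, so it depends only on
  $(X_p)_{p>x}$. Moreover $F=\mathsf{M}_{Z_x}G_x$, and $\EE(Z_x(s))=1$
  for all $s$ near $R$. Since $F$ is integrable by
  Theorem~\ref{th-limit}, it follows that $G_x$ is the conditional
  expectation of $F$ given $(X_p)_{p>x}$.

  Let $\eps>0$. There is an $\Ac$-valued function $F^*$ of finitely many
  coordinates with $\EE(\|F-F^*\|_\infty)<\eps$. For large $x$, its
  conditional expectation given $(X_p)_{p>x}$ is the constant $\EE(F^*)$,
  and then $\EE(\|G_x-\EE(F)\|_\infty)<2\eps$. Hence $\EE(F)$ lies in the
  closed set $\Sc$. Finally $\EE(F)=G_0$, because $\EE(Z(s))=1$ for
  $\Reel(s)>\demi$.
\end{proof}

By the two propositions, $\Sc$ contains $\int_{3/4}^se^{f(w)}dw$ for
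every polynomial $f$. Letting $f$ be a constant tending to $-\infty$ shows
that $0\in\Sc$. By Lemma~\ref{lm-approx} with $C=R$, the set $\Sc$ also
contains every $G\in\Ac$ whose derivative has no zero in the interior of
$R$. Conversely, these functions together with $0$ form a closed set, by
Hurwitz's Theorem, and $F$ lies in this set almost surely. This proves
Theorem~\ref{th-support}.\qed

\section{Further remarks}
\label{sec-remarks}

Taking $\varphi$ piecewise linear in Theorem~\ref{th-main} shows that,
for all $h>0$ and $n\geq1$, the vectors of consecutive means
$$
\Bigl(\frac1h\int_{\tau+(j-1)h}^{\tau+jh}\zeta(\demi+it)\,dt\Bigr)_{1\leq j\leq n}
$$
visit every non-empty open subset of $\Cc^n$ with positive lower density.
The conjecture that the values $\zeta(\demi+it)$ themselves are dense in
$\Cc$ does not follow, because $h$ is fixed while $\tau$ tends to
infinity. Nor do we answer the specific questions
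of~\cite[\S9]{andersson}, which concern Hardy's function and small powers
of $\zeta$.

We have not tried to optimize the exponents in
Theorem~\ref{th-horizontal}. What the proofs use is that
$\Vc_\delta$ tends to $0$ with $\delta$, which gives the limit theorem,
and that the tail exponent exceeds $1$, which gives the integrability
needed in Proposition~\ref{pr-identity}.

\end{document}
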